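\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hy}{\mathcal{H}}

\title{Hierarchy and Weak Charge in Warped Extradimensional Models:\\ Sharp Exponents from the Null Energy Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
With matter and gravity both in the bulk, warp is expected to separate the 4D Planck and particle scales while preserving charge universality. So far hierarchy and weak charge universality have been examined in backgrounds warped along a single coordinate, mostly one model at a time. I derive both from the null energy condition, in any codimension and with no symmetry of the extra dimensions. A warp of depth $Z$ enhances the ratio of electric to gravitational force by at least a constant times $Z^{\kappa}$, where $\kappa=2/(1+\sqrt{3(D-4)/(D-2)})$ and $D\ge6$. In five dimensions, or when all bulk scales are unified, the enhancement is at least of order $Z/\ln Z$, its Randall-Sundrum value. For every Higgs condensate, and to all orders in its size, light gauge modes are nearly constant outside a region of small graviton probability. At unified scale, matter leaning toward the graviton by any positive power of the warp factor therefore has universal weak charge, up to a power of $m_W/M_{\rm Pl}$. Explicit smooth backgrounds show that the exponents governing the hierarchy and the gauge profiles are optimal.
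\end{abstract}

\section{Introduction: Hierarchy and charge in warped extra dimension}

Extra dimensions can weaken gravity in two ways. They can dilute it through volume \cite{add}, or they can redshift particle masses through warp \cite{rs}. Once gauge fields enter the bulk the two mechanisms part company, since volume dilutes the gauge force just as it dilutes gravity. Bulk gauge fields also bring an old difficulty \cite{rubakov}. A 4D charge is an overlap integral, so particles with different bulk profiles need not have the same charge.

Benson \cite{benson} proposed to treat these questions together. She placed all fields in the bulk at one mass scale, broke electroweak symmetry there, and followed both scales down to four dimensions. For spherically symmetric warp in any codimension she found constant graviton and photon modes, with different probability distributions, and hence universal electric charge. She argued that warp generically produces hierarchy, and checked this in two defect models and in the Randall-Sundrum background. For that last background she also argued for universal weak charge \cite{benson2}.

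\section{Critique: What remains model-dependent}

Two of these conclusions stop short of being generic.

The first is hierarchy. In \cite{benson} it is favored by the structure of the equations, but it has to be verified for each metric. Some further input is in fact necessary: I give below an arbitrarily deep warp that produces no hierarchy at fixed gauge coupling.

The second is weak charge universality, which \cite{benson} claims for one background only. Much is known about that background. A constant condensate is phenomenologically untenable there \cite{chang}. Chiral zero modes localized toward the Planck brane couple almost universally to massive gauge modes \cite{gp}, a fact now called the RS-GIM mechanism \cite{aps}. These results come from explicit Bessel functions.

Later work enlarged the class of metrics. Delgado and Falkowski \cite{df}, and Cabrer, von Gersdorff and Quir\'os \cite{cgq}, expressed the leading electroweak corrections as integrals over an arbitrary 5D warp factor. Archer and Huber \cite{ah} went beyond five dimensions, still with one warped coordinate. They found that a transverse space growing toward the infrared reduces the corrections, and asked whether such growth is realistic; see also \cite{archer}. These formulas need a metric as input, and do not say what Einstein's equations allow it to be.

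Results without symmetry do exist for gravitons. De Luca, De Ponti, Mondino and Tomasiello \cite{ddmt} recast the energy condition used below as a curvature bound of negative effective dimension, and bounded spin-two masses by decomposing the internal space into geodesics. Those bounds involve only the graviton's measure. Hierarchy and weak charge depend on the photon's measure as well, and so require control of the ratio of the two, which is the warp factor itself.

\section{Program: Replacing the model by an energy condition}

I take the general flat braneworld,
\begin{equation}
ds^2=B(y)\,\eta_{\mu\nu}dx^\mu dx^\nu+g_{mn}dy^mdy^n
=e^{2A}\left(\eta_{\mu\nu}dx^\mu dx^\nu+\hat g_{mn}dy^mdy^n\right).
\end{equation}
The internal space $Y$ is smooth, compact and connected, possibly with boundary; for $D=5$ it is an interval. Light rays follow geodesics of the \emph{optical} metric $\hat g=g/B$. By Einstein's equations, the null energy condition in the bulk reads
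\begin{equation}\label{nec}
\widehat{\rm Ric}(n,n)\ \ge\ (D-2)\left[\hat\nabla_n\hat\nabla_nA-(\partial_nA)^2\right]
\end{equation}
for every internal direction $n$. It holds for ordinary scalars with any potential, for fluxes, and for a cosmological constant of either sign \cite{ddmt}. For null vectors tangent to a boundary brane, the junction conditions turn it into nonnegativity of the optical second fundamental form. Pure tension \emph{of either sign} satisfies this with equality. Any two interior points are then joined by a minimizing optical geodesic in the interior \cite{bgs}. I call a background \emph{admissible} if it obeys these bulk and boundary conditions.

Let $dV$ be the proper volume element and $V$ the total volume. The photon and graviton have probability distributions
\begin{equation}
d\mu=\frac{dV}{V},\qquad d\omega=\frac{B\,d\mu}{\bar B},\qquad
\bar B=\int B\,d\mu=\Big(\int B^{-1}d\omega\Big)^{-1}.
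\end{equation}
I scale $x^\mu$ so that the mean warp seen by the graviton is one:
\begin{equation}\label{norm}
\int B\,d\omega=1 .
\end{equation}
Jensen's inequality then gives $\bar B\le1$. Only three features of the background enter the bounds:
\begin{equation}
Z=\frac1{\min B},\qquad k=\max|\nabla A|_g,\qquad R=\min_{o\in Y}\int\hat d(o,y)\,d\omega(y).
\end{equation}
Here $\hat d$ is optical distance. Thus $Z\ge1$ is the depth of the warp, $k$ its steepest slope, and $R$ the radius of the graviton zero mode. Unified scale means that $k$ and $1/R$ are both of the order of the bulk masses.

A scalar or vector of bulk mass $m_D$, with Neumann conditions, has lightest 4D mass
\begin{equation}\label{ray}
m_1^2=\min_\phi\frac{\int\big(|\hat\nabla\phi|^2+m_D^2B\phi^2\big)\,d\varrho}{\int\phi^2\,d\varrho},
\end{equation}
with $\varrho=\omega$ for scalars and $\varrho=\mu$ for vectors. These are the eigenvalue problems of \cite{benson} without spherical symmetry. Since $M_{\rm Pl,4}^2=M_{{\rm Pl},D}^{D-2}V\bar B$ and $e_4^2=e_D^2/V$,
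\begin{equation}
\frac{e_4^2M_{\rm Pl,4}^2}{m_1^2}=\Hy\ \frac{e_D^2M_{{\rm Pl},D}^{D-2}}{m_D^2},\qquad
\Hy=\frac{m_D^2\bar B}{m_1^2}.
\end{equation}
So $\Hy$ is the factor by which dimensional reduction enhances the ratio of electric to gravitational force. It equals one for any unwarped space, however large.

For weak charges I allow any condensate. A normalized gauge mode $f$ of mass $m$ obeys
\begin{equation}\label{weak}
\int B\,\nabla f\cdot\nabla\phi\,d\mu+\int f\phi\,d\mathcal M=m^2\int f\phi\,d\mu,\qquad \int f^2d\mu=1,
\end{equation}
for all Lipschitz $\phi$. The measure $\mathcal M\ge0$ is the Higgs-induced mass term. It may have a bounded bulk part $m_D^2(y)B\,d\mu$ and a smooth part on the boundary, so that $f$ is Lipschitz. This covers $W$, $Z$ and the Kaluza-Klein modes of all standard gauge fields. A matter mode with probability distribution $P$ couples to $f$ with strength
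\begin{equation}
g_P=g_4\int f\,dP,\qquad g_4=g_D/\sqrt V .
\end{equation}
Throughout I work at tree level, with minimal kinetic terms.

\section{Results: Generic hierarchy with weak charge universality}

I first state the generic results, then derive them, and then test them on explicit backgrounds in $D\ge6$ and on Randall-Sundrum. Define
\begin{equation}
\sigma=\sqrt{\frac{3(D-4)}{D-2}},\qquad \kappa=\frac2{1+\sigma},\qquad
\rho=\frac{\sqrt{\sigma^2+3}}2=\sqrt{\frac{3(D-3)}{2(D-2)}} .
\end{equation}
All three equal one for $D=5$. Always $\sigma<\sqrt3$, $\kappa>\sqrt3-1$ and $\rho<\sqrt{3/2}$; for $D=10$, $\kappa=4/5$. Also let
$L_\nu(X)=\int_0^X\min(1,s^{-\nu})\,ds$.
Then $L_1(X)=1+\ln X$ for $X\ge1$, and $L_\nu(X)\le X^{1-\nu}/(1-\nu)$ for $\nu<1$.

\begin{theorem}[Localization of gravity]
In every admissible background, for all $b>0$,
\begin{equation}\label{tail}
\omega(B\le b)\le\min\left\{(30\,b)^\kappa,\ \Gamma b\right\},\qquad \Gamma=36(3+kR)^2 .
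\end{equation}
Consequently
\begin{equation}\label{Lam}
1\le 1/\bar B\le\Lambda\equiv\min\left\{30\,L_\kappa(Z),\ \Gamma\,(1+\ln Z)\right\}.
\end{equation}
\end{theorem}

\begin{theorem}[Hierarchy]
In every admissible background, a bulk scalar or vector of positive mass $m_D\ge k$ has
\begin{equation}\label{hier}
\frac{m_D^2}{Z}\le m_1^2\le300D^2\,\frac{m_D^2}{Z},\qquad
\frac{Z}{300D^2\Lambda}\le\Hy\le Z .
\end{equation}
\end{theorem}

The particle scale is thus fixed, within a constant, by the depth of the warp alone. For $D\ge6$ the hierarchy is at least a constant times $Z^\kappa$. For $D=5$, or for bounded $kR$ in any $D$, it is at least a constant times $Z/(1+\ln Z)$.

\begin{theorem}[Weak charge universality]
In any admissible background, with any condensate, let $f$ be a gauge mode of mass $m>0$. Let $f_0$ be a median of $f$ under $\omega$, let $F=\max|f|$, and set
\begin{equation}
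\epsilon=3\times10^5\,m^2R^2/\bar B\ \le\ 3\times10^5\,\Lambda\,m^2R^2 .
\end{equation}
Then for all $\tau>0$,
\begin{equation}\label{flat}
\omega\big(|f-f_0|\ge\tau\big)\le2\,(\epsilon/\tau)^{1/\rho}.
\end{equation}
If a matter mode obeys $P(S)\le K\omega(S)^\theta$ for all measurable $S$, with $0<\theta\le1$, then
\begin{equation}\label{univ}
\left|\frac{g_P}{g_4}-f_0\right|\le\int|f-f_0|\,dP\le2K\epsilon\,L_{\theta/\rho}(2F/\epsilon).
\end{equation}
The profile $dP\propto B^\theta dV$ obeys this hypothesis with $K=\Gamma^{1-\theta}/\theta$.
\end{theorem}

The value $f_0$ does not depend on the matter mode. For $\theta<\rho$ the right side of (\ref{univ}) is at most $4KF\epsilon^{\theta/\rho}/(1-\theta/\rho)$, because $F\ge1$. The charges therefore agree up to a fraction of order $\epsilon^{\theta/\rho}$ of the largest local charge $g_4F$. If $kR\le1$, $Z\le10^{32}$ and $mR\le10^{-16}$, then $\epsilon<10^{-21}$ in every codimension.

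\paragraph{Reduction to light rays.}
Take $D\ge6$ and a closed set $S$ with $\delta=\omega(S)\in(0,1)$. The function $(1_S-\delta)B^{(D-2)/2}$ vanishes nowhere and has zero integral against optical volume. Klartag's localization theorem \cite{klartag} then partitions almost all of $Y$ into minimizing optical geodesics, called needles. Optical volume decomposes into smooth densities $e^{-\Psi(z)}dz$ on the needles, where $z$ is optical length. The given function has zero integral on almost every needle, and
\begin{equation}\label{jac}
\Psi''\ge\widehat{\rm Ric}(\partial_z,\partial_z)+\frac{\Psi'^2}{D-5},
\end{equation}
as for any hypersurface-orthogonal congruence.\footnote{See Theorems 1.4 and 1.5 and Section 3.3 of \cite{klartag}. Theorem 1.4 is stated for a weight $e^{-\varphi}$ whose Bakry-\'Emery tensor of dimension $N$ is at least a constant $c$, and gives $(\Psi+\varphi)''\ge c+(\Psi'+\varphi')^2/(N-1)$. To obtain the pointwise form (\ref{jac}), apply it with the same guiding function on a countable cover by small convex balls. On each ball choose $\varphi$ with vanishing gradient and Hessian $-\widehat{\rm Ric}$ at the center. For any $N>D-4$, $c$ tends to zero with the radii. Shrink the radii, then let $N\to D-4$.}
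Hence $\omega$ is an average, written $\E$, of probability measures $h\,dz$ on needles, with
\begin{equation}
\xi\equiv\ln h=(D-2)A-\Psi+\text{const},
\end{equation}
and each of them gives $S$ weight $\delta$. Combining (\ref{nec}) and (\ref{jac}),
\begin{equation}\label{focus}
-\xi''\ge\frac{\Psi'^2}{D-5}-(D-2)A'^2 .
\end{equation}

Put $\beta^2=\sigma^2-1=2(D-5)/(D-2)$, and define $\chi$ by $A=\xi/3+\beta\chi/2+\text{const}$. Then $\Psi'=(D-5)\xi'/3+(D-2)\beta\chi'/2$. The cross terms in (\ref{focus}) cancel, leaving
\begin{equation}\label{key}
\xi''-\tfrac13\xi'^2+\tfrac32\chi'^2\le0 .
\end{equation}
For $D=5$ the only needle is $Y$, and (\ref{key}) with $\chi=0$ is just (\ref{nec}). Dropping $\chi'^2$ gives the negative-dimension condition of \cite{ddmt}. Keeping it is what controls the warp factor.

Now use the enclosed probability $x\in(0,1)$ as coordinate, $dx=h\,dz$, and set $w=h^{2/3}$. Since $w_{xx}=\frac23(\xi''-\frac13\xi'^2)e^{-4\xi/3}$, inequality (\ref{key}) becomes
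\begin{equation}
w_{xx}+\chi_x^2\,w\le0 .
\end{equation}
In particular $w$ is concave. Substituting $x=\frac12(1+\tanh t)$ and $w=e^\ell/\cosh t$ gives
\begin{equation}\label{ricc}
\ddot\ell+\dot\ell^2+\dot\chi^2\le1\qquad\text{for all real }t .
\end{equation}
This forces $|\dot\ell|\le1$, since otherwise $\dot\ell$ would diverge at finite $t$, forward or backward. Integrating (\ref{ricc}) over an interval of length $T$ then gives $\int(\dot\ell^2+\dot\chi^2)\,dt\le T+2$. By Cauchy-Schwarz, the point $(\ell,\chi)$ moves a Euclidean distance at most $\sqrt{T(T+2)}\le T+1$.

Up to additive constants, $\ln(B\cosh t)=\ell+\beta\chi$ and $\ln(h^2\cosh^2t/B)=2\ell-\beta\chi$. The vectors $(1,\beta)$ and $(2,-\beta)$ have lengths $\sigma$ and $2\rho$. So between any two points of a needle,
\begin{equation}\label{speed}
\big|\Delta\ln(B\cosh t)\big|\le\sigma\,(|\Delta t|+1),\qquad
\Big|\Delta\ln\frac{h^2\cosh^2t}{B}\Big|\le2\rho\,(|\Delta t|+1).
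\end{equation}
These two inequalities are the source of the exponents.

I need three further facts. First, $v=2\min(x,1-x)$ is uniformly distributed on $(0,1)$, with
\begin{equation}\label{v}
e^{2|t|}=\frac{2-v}{v},\qquad\cosh^2t=\frac1{v(2-v)} .
\end{equation}
A closed set of weight $s>0$ on a needle therefore contains a point with $v\ge s$.

Second, write $B_0,h_0$ for the values at $t=0$. By (\ref{speed}), $\ln B\ge\ln B_0-(1+\sigma)|t|-\sigma$. Since $\int|t|\,dx=\ln2$, Jensen's inequality gives $B_0\le2(2e)^\sigma\int B\,dx$.

Third, needles are minimizing, so the triangle inequality gives
\[
2\int\hat d(o,\cdot)\,dx\ \ge\ \iint|z-z'|\,dx\,dx'=2\int x(1-x)\,w^{-3/2}dx\ \ge\ \frac1{3h_0}.
\]
The last step is Jensen's inequality for the convex function $w^{-3/2}$. Averaging the second and third facts over needles, and using $(2e)^{\sqrt3}<18.8$,
\begin{equation}\label{avg}
\E B_0\le38,\qquad \E h_0^{-1}\le6R .
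\end{equation}

\paragraph{Proof of Theorem 1.}
Take $S=\{B\le b\}$. The case $\delta=0$ is trivial, and $\delta=1$ forces $b\ge1$ by (\ref{norm}). Otherwise each needle contains a point of $S$ with $v\ge\delta$. Comparing any other point with this one through (\ref{speed}) and (\ref{v}),
\begin{equation}
B\le(2e)^\sigma\,b\;\delta^{-(\sigma+1)/2}\,v^{-(\sigma-1)/2}.
\end{equation}
Average over $v$ and over needles. By (\ref{norm}),
\[
1\le\frac{2(2e)^\sigma}{3-\sigma}\,b\,\delta^{-1/\kappa}\le30\,b\,\delta^{-1/\kappa},
\]
which is the first bound in (\ref{tail}). It implies
\[
\int B^{-1/2}d\omega\le\sqrt{30}\int_0^1s^{-(\sigma+1)/4}ds<18 .
\]

For the second bound, note that
\begin{equation}\label{lip}
|\hat\nabla B^{-1/2}|_{\hat g}=|\nabla A|_g\le k .
\end{equation}
Concavity of $w$ gives $h\ge h_0v^{3/2}$, so each point lies within optical distance $(v^{-1/2}-1)/h_0$ of $t=0$. Comparing with the same point of $S$ as before,
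\[
b^{-1/2}\le B^{-1/2}+\frac{k}{h_0}\left(\delta^{-1/2}+v^{-1/2}-2\right).
\]
The mean of $v^{-1/2}$ is $2$. Averaging with (\ref{avg}) gives $b^{-1/2}\le(18+6kR)\,\delta^{-1/2}$, that is, $\delta\le\Gamma b$.

Finally, any bound $\omega(B\le b)\le(Cb)^\nu$ with $C\ge1$ gives
\[
\frac1{\bar B}=\int_{1/Z}^\infty\omega(B\le b)\,\frac{db}{b^2}\le C\,L_\nu(Z/C)\le C\,L_\nu(Z),
\]
which proves (\ref{Lam}). \qed

\paragraph{Proof of Theorem 2.}
The lower bound on $m_1$ is immediate from (\ref{ray}). For the upper bound I adapt Cheng's test function argument \cite{cheng}. Take any interior point $o$, and the optical ball about it of radius $z_1=1/(3m_D\sqrt{B(o)})$. By (\ref{lip}), $9/16\le B/B(o)\le9/4$ on this ball.

Write $d\omega=e^\xi dz\,d\Omega$ in optical polar coordinates about $o$. The polar Jacobian obeys (\ref{jac}), so (\ref{focus}) holds along each ray. Weakening $1/(D-5)$ to $1/(D-2)$ there gives
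\[
(\xi'/B)'\le-\frac{B\,(\xi'/B)^2}{D-2},
\]
which for $D=5$ is (\ref{nec}) itself. Integrating from $o$,
\[
\xi'\le\frac{(D-2)B}{\int_0^zB\,dz}\le\frac Nz,\qquad N=4(D-2).
\]
So $e^\xi/z^N$ is nonincreasing. It remains so when set to zero beyond the cut locus or the boundary.

Let $\phi=\max(z_1-z,0)$ and $Q=(N+2)(N+3)/(2z_1^2)\le72D^2m_D^2B(o)$. On $(0,z_1)$ the function $\phi'^2-Q\phi^2$ has zero integral against $z^N$, and changes sign once, from negative to positive. Its integral against $e^\xi$ is therefore nonpositive. The gradient term in (\ref{ray}) thus contributes at most $Q$ for scalars. It contributes at most $4Q$ for vectors, since $d\mu/d\omega$ varies by at most a factor $4$ on the ball. Hence
\[
m_1^2\le\left(288D^2+\tfrac94\right)m_D^2B(o).
\]
Let $B(o)\to1/Z$. The bounds on $\Hy$ now follow from (\ref{Lam}). \qed

\medskip
These results also quantify the failure of colocalization found in \cite{benson}. If $P$ is the distribution of the lightest massive mode, (\ref{ray}) gives $\int B\,dP\le m_1^2/m_D^2$. The Cauchy-Schwarz and Jensen inequalities then give
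\begin{equation}
\int\sqrt{dP\,d\omega}\le\Hy^{-1/2},\qquad
\int\sqrt{d\mu\,d\omega}=\bar B^{1/2}\int B^{-1/2}d\omega\ge\Lambda^{-1/2}.
\end{equation}
Massive matter must separate from the graviton by a power of $Z$. At unified scale the photon can separate from it only logarithmically.

\paragraph{Proof of Theorem 3.}
I use the standard truncation and capacity method \cite{mazya}; the new ingredient is the capacity bound (\ref{cap}). Let $\Phi(s)$ vanish for $s\le f_0$, equal one for $s\ge f_0+\tau$, and be linear in between. Insert $\phi=\Phi(f)-\Phi(0)$ in (\ref{weak}). Then $f\phi\ge0$, so the condensate term is nonnegative. Also $|\phi|\le1$, $\int|f|\,d\mu\le1$ and $\nabla f\cdot\nabla\phi=\tau|\nabla\phi|^2$. Therefore
\begin{equation}\label{flux}
\tau\int|\nabla\phi|_g^2\,d\omega\le m^2/\bar B .
\end{equation}

To bound this integral from below, decompose into needles using $S=\{f\ge f_0+\tau\}$. Its weight obeys $\delta\le1/2$, and I may assume $\delta>0$. Let $s$ be the weight of $\{f\le f_0\}$ on a needle, so that $\E s\ge1/2$. A needle with $s>0$ contains points $t_1,t_2$ at which $\phi$ differs by one, with $e^{2|t_1|}\le2/\delta$ and $e^{2|t_2|}\le2/s$. Since $|\nabla\phi|_g^2\ge\phi'^2/B$, the needle contributes at least
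\[
I=\int\frac{\phi'^2}B\,h\,dz=2\int\frac{h^2\cosh^2t}{B}\,\dot\phi^2dt
\ \ge\ \frac{2h_0^2}{B_0}\int e^{-2\rho(|t|+1)}\dot\phi^2dt,
\]
by (\ref{speed}). Cauchy-Schwarz between $t_1$ and $t_2$ gives
\[
1\le I\,\frac{B_0}{h_0^2}\,\frac{(2e^2)^\rho}{4\rho}\left(\delta^{-\rho}+s^{-\rho}\right)
\le12\,I\,\frac{B_0}{h_0^2}\,(\delta s)^{-\rho}.
\]
H\"older's inequality over needles gives
\[
\tfrac12\le\E s^{\rho/4}\le\Big(\E\frac{s^\rho h_0^2}{B_0}\Big)^{1/4}(\E B_0)^{1/4}(\E h_0^{-1})^{1/2}.
\]
Combining these with (\ref{avg}),
\begin{equation}\label{cap}
\int|\nabla\phi|_g^2\,d\omega\ \ge\ \frac{\delta^\rho}{12\cdot16\cdot38\cdot36\,R^2}\ \ge\ \frac{\delta^\rho}{3\times10^5R^2}.
\end{equation}
With (\ref{flux}) this says $\delta\le(\epsilon/\tau)^{1/\rho}$. The same argument for $-f$ completes (\ref{flat}).

Inequality (\ref{univ}) follows by inserting (\ref{flat}) in
$\int|f-f_0|\,dP=\int_0^{2F}P(|f-f_0|\ge\tau)\,d\tau$.
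For $dP\propto B^{\theta-1}d\omega$, the normalizing integral is at least one by Jensen's inequality. The bound $\omega(B\le b)\le\Gamma b$ then gives
\[
P(S)\le\int_0^{\omega(S)}(\Gamma/s)^{1-\theta}ds=\frac{\Gamma^{1-\theta}}{\theta}\,\omega(S)^\theta .
\]
This completes the proof. \qed

\medskip
Flavor-changing couplings are controlled too. Between orthogonal matter modes the constant $f_0$ drops out, and Cauchy-Schwarz bounds the remainder by the geometric mean of the two bounds (\ref{univ}).

The common charge $g_4f_0$ is small only if the $W$ is expelled from part of the condensate. Indeed the $W$ is the positive ground state, and $\nabla\cdot(B\nabla f)<0$ away from the condensate. By the minimum principle, $f_0$ is at least the minimum of $f$ on the support of $\mathcal M$.

Such expulsion does occur for the constant condensate of \cite{benson}. Setting $\phi=1$ in (\ref{weak}) gives, in that case and in any background,
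\begin{equation}
g_\omega/g_\mu=1/\Hy .
\end{equation}
A mode shaped like the graviton and one shaped like the photon then have weak charges differing by the full hierarchy. So universality cannot hold for all profiles, and it already fails at $\theta=0$.

\paragraph{Extremal backgrounds in $D\ge6$.}
Let $j=D-5$, and consider the spherically symmetric metrics
\begin{equation}\label{ex}
ds^2=a^2\eta_{\mu\nu}dx^\mu dx^\nu+\frac{d\lambda^2}{a^2}+r^2d\Omega_j^2,\qquad
a=\cos^p\lambda,\quad r=\sin\lambda\,\cos^q\lambda,
\end{equation}
on $0\le\lambda\le\lambda_0<\pi/2$. They have a smooth core at $\lambda=0$ and a boundary brane at $\lambda_0$. Impose the Kasner-type conditions
\begin{equation}\label{kas}
3p(p-1)+jq(q-1)=0,\qquad p>\tfrac12\ge q .
\end{equation}
These give $jq\ge3p^2-3p$, and hence
\[
c\equiv j+3p+3jq\ge(3p-1)^2+j-1\ge0,\qquad 5p+jq-1\ge(3p-1)(p+1)>0 .
\]
They also give $p>|q|$, since $q\le-p$ would imply $3p(1-p)\ge p(1+p)$, and so $p\le\frac12$.

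By symmetry it suffices to check (\ref{nec}) in the radial and angular directions. With $T=\tan\lambda$ and $U=\partial_\lambda\ln(r/a)$, the two quantities that must be nonnegative are
\[
-3\,\frac{a_{\lambda\lambda}}a-j\,\frac{r_{\lambda\lambda}}r=c
\]
and
\begin{align*}
\frac{j-1}{a^2r^2}-U_\lambda-\Big(5\frac{a_\lambda}a+j\frac{r_\lambda}r\Big)U
={}&c+(p-q)(5p+jq-1)T^2\\
&+(j-1)\,\frac{(1+T^2)^{1+p+q}-1-(1+p+q)T^2}{T^2}.
\end{align*}
Every term on the right is nonnegative, the last by Bernoulli's inequality. The boundary is optically convex because $r/a$ increases. So (\ref{ex}) is admissible.

Put $u=\pi/2-\lambda$ and let $u_0=\pi/2-\lambda_0\to0$. Write $\asymp$ for equality up to factors bounded in this limit. For small $u$,
\[
B\asymp u^{2p},\qquad dV\asymp u^{jq-p}du,\qquad d\omega\asymp u^{jq+p}du .
\]
The optical distance from the core is $\asymp u^{1-2p}$. Since $1+p+jq>0$ and $2-p+jq>0$, both $R$ and the rescaling required by (\ref{norm}) stay bounded. Three choices of $(p,q)$ now test the three exponents.

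\emph{The exponent $\kappa$.} Conditions (\ref{kas}) hold for
\[
p=\frac{\sigma(\sigma+1)}{2\sigma^2+3\sigma-3},\qquad jq=-\frac{3(\sigma^2-1)}{2\sigma^2+3\sigma-3}.
\]
For $D=10$ this is $p=5/8$, $q=-1/8$. Here $1+p+jq=2p\kappa$. Hence $\omega(B\le b)\asymp b^\kappa$ for $2/Z\le b\le1$, and $1/\bar B\asymp V\asymp Z^{1-\kappa}$. By the mass bounds in (\ref{hier}), $\Hy\asymp Z^\kappa$. So $\kappa$ cannot be increased in either theorem. This also answers the question of \cite{ah}, as far as the null energy condition can. The transverse space may grow toward the infrared, and the largest possible growth of $1/\bar B$ is $Z^{1-\kappa}$.

\emph{The power of $kR$.} Take $p$ just below one, so that $q$ is just below zero. Then $k\asymp u_0^{p-1}$, $\ln Z\asymp\ln k$, and
\[
1/\bar B\asymp u_0^{1-p+jq}\asymp k^{3p/(1-q)-1}.
\]
The exponent tends to $2$ as $p\to1$, so the square in $\Gamma$ cannot be lowered.

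\emph{The exponent $\rho$.} Conditions (\ref{kas}) also hold for
\[
p=\frac{3+\rho-2\rho^2}{3+3\rho-4\rho^2},\qquad jq=\frac{6(\rho^2-1)}{3+3\rho-4\rho^2}.
\]
Now $1+jq-p>0$, so $\bar B\asymp1$ and $\epsilon=O(m^2)$. Place a uniform condensate on the boundary, weak enough that the $W$ profile lies between $1/2$ and $2$. Its equation
\[
-(a^3r^jf_\lambda)_\lambda=m^2fr^j/a
\]
gives $f_0-f\asymp m^2u^{1-3p-jq}$ for small $u$. For $u\ge2u_0$, the region beyond $u$ has graviton weight $\delta\asymp u^{1+p+jq}$. Since $3p+jq-1=\rho\,(1+p+jq)$, this means $f_0-f\asymp m^2\delta^{-\rho}$. The $W$ itself saturates (\ref{flat}), up to a constant.

\paragraph{Randall-Sundrum, and the need for the energy condition.}
For a Randall-Sundrum interval of length $L\gg1/k$, one has $B\simeq2e^{-2ky}$, $R=O(1/k)$ and $1/\bar B\simeq kL$. Thus $\Hy\asymp Z/\ln Z$, which saturates Theorem 2 for $D=5$. A weak condensate at $y=L$ gives $f_0-f\asymp m^2ye^{2ky}/k$, which saturates (\ref{flat}) for $L/2\le y\le L-1/k$.

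A fermion zero mode of bulk mass $c_fk$ has $dP\propto B^{c_f-1/2}dy$ \cite{gp}. The familiar threshold $c_f=1/2$ for universal couplings is therefore the five-dimensional case of the general threshold $\theta=0$.

Both conclusions fail without (\ref{nec}). Continue the Randall-Sundrum interval beyond $y=L$ with constant $B$, for a further length $e^{2kL}/k$, smoothing the corner. Then $Z\asymp e^{2kL}$, yet $\Hy\le Z\bar B<2$. For (\ref{flat}), take $B=1$ on a symmetric dumbbell with $D\ge6$. As the neck closes, $R$ stays bounded, while the first excited gauge mode has $m\to0$ and tends to $\pm1$ on the two lobes.

\section{Conclusions}

I asked which conclusions of the unified bulk program follow from Einstein's equations with ordinary sources, independently of any model. Along each ray of an optical congruence, the null energy condition limits how fast the warp factor can change relative to the enclosed graviton probability. Averaging over rays gives bounds in any codimension, with no symmetry assumed.

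Hierarchy, previously checked model by model, follows from the depth of the warp. At unified scale no admissible background does worse than Randall-Sundrum, beyond a constant factor. Weak charge universality holds in all these backgrounds for matter leaning toward the graviton, with an error bound that does not depend on the condensate. The exponents $\kappa$ and $\rho$, and the power of $kR$, are optimal.

The numerical constants are not optimal. The results are at tree level, and they take the background as given, so they do not explain why $Z$ is large or how it is stabilized. The metrics (\ref{ex}) establish sharpness within the null energy condition; I have not derived them from a matter Lagrangian or studied their stability.

\end{document}
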